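\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\cc{\mathbb{C}}
\newcommand\zz{\mathbb{Z}}
\newcommand\pp{\mathbb{P}}
\newcommand\aaa{\mathbb{A}}
\newcommand\mb{\mathbf{M}_{\textup{B}}}
\newcommand\sM{\mathcal{M}}
\newcommand\sK{\mathcal{K}}
\newcommand\sS{\mathcal{S}}
\newcommand\sW{\mathcal{W}}
\newcommand\sZ{\mathcal{Z}}
\newcommand\ph{{}^p\!H}
\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\CC}{CC}

\title[A B\'ezout inequality for cohomology jump loci]{A B\'ezout inequality for the cohomology jump loci of quasi-projective varieties}
\author{Claude}
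\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number, the degrees and the orders of the torsion translates of subtori that make up the rank one cohomology jump loci of a smooth quasi-projective variety. The bound is an explicit polynomial in Betti numbers, and its exponent for the number of components is optimal for every Albanese variety. We also show that finitely many subtori account for the jump loci twisted by all local systems of all ranks. The proofs use convolution of perverse sheaves, the decomposition theorem, and positivity of Chern classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a connected smooth complex quasi-projective variety of dimension $n\geq 1$. Write $\mb(U)=\homo(\pi_1(U),\cc^*)$, and let $L_\rho$ be the local system attached to $\rho\in\mb(U)$. The \emph{cohomology jump loci} of $U$ are the closed subsets
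$$\Sigma^i_k(U)=\{\rho\in\mb(U)\mid \dim H^i(U,L_\rho)\geq k\}.$$
Extending a theorem of Simpson \cite{si}, Budur and Wang \cite{bw1} proved that every irreducible component of $\Sigma^i_k(U)$ is a torsion translate of a subtorus. Their theorem does not say how many components there are, how complicated the subtori are, or how large the orders can be. We bound all three.

Let $a:U\to G$ be the Albanese map. The semi-abelian variety $G$ is an extension of an abelian variety $A$ by a torus $T$, and $\mb(G)$ is the identity component of $\mb(U)$. Each component $Z$ of $\Sigma^i_k(U)$ is a coset of $\mb(G/H_Z)$ for a unique connected algebraic subgroup $H_Z\subset G$. This fact is known, and is recovered below.

Fix a smooth projective toric compactification $\bar T$ of $T$ and any embedding of $\bar G=G\times^T\bar T$ in a projective space $\pp^N$. The degree of a subvariety of $G$ is the degree of its closure. For $j\geq 0$, let $G_j$ be a general linear section of $G$ of codimension $j$, and let $U_j=a^{-1}(G_j)$. For a local system $V$ on $U$, put
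$$\delta(V)=\sum_{i,j\geq 0}\dim H^i(U_j,V).$$
Thus $\delta(\cc)$ is the sum of the Betti numbers of $U$ and of its sections $U_j$.

\begin{theorem}\label{main}
Let $\rho\in\mb(U)$ and $d\geq 1$. Let $\sZ_d$ be the set of all $Z\subset\rho\cdot\mb(G)$ that are irreducible components of $\Sigma^i_k(U)$ for some $i$ and $k$, and satisfy $\dim H_Z=d$. Then
$$\sum_{Z\in\sZ_d}\deg H_Z\;\leq\; d!\,\big(22\,n\,\delta(L_\rho)\big)^d .$$
Moreover, every $Z\in\sZ_d$ contains a torsion point whose order $m$ satisfies
$$\varphi(m)\;\leq\;\varphi(t)\; d!\,\big(22\,n\,\delta(L_\rho)\big)^d ,$$
where $\varphi$ is Euler's function and $t$ is the order of $\rho$ in $\mb(U)/\mb(G)$.
\end{theorem}

The exponent $d$ in the first inequality cannot be lowered for any $G$ or any subgroup.

\begin{theorem}\label{sharp}
Fix a semi-abelian variety $G$, embedded as above, and a connected algebraic subgroup $H$ of dimension $d\geq1$. There are $c>0$ and a sequence of smooth quasi-projective varieties $U$ of dimension $\dim G+3$, with Albanese variety $G$ and $\mb(U)=\mb(G)$, such that $\delta(\cc)\to\infty$ and some $\Sigma^i_1(U)$ has at least $c\,\delta(\cc)^d$ components $Z$ with $H_Z=H$.

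If $H$ is a power of $\cc^*$ or of $\cc/\zz[\sqrt{-1}]$, one can also arrange that, on one of these components, the order $m$ of every torsion point satisfies $\varphi(m)\geq c\,\delta(\cc)^d$.
\end{theorem}

The Betti numbers of $U$ itself stay bounded in these examples, so the sections $U_j$ cannot be left out of Theorem \ref{main}.

Our method is also uniform in the coefficients. For a local system $V$ on $U$, let $\Sigma^i_k(U,V)=\{\rho\in\mb(G)\mid \dim H^i(U,V\otimes L_\rho)\geq k\}$.

\begin{theorem}\label{uniform}
There are a finite set $\mathcal H$ of connected algebraic subgroups of $G$ and a constant $c$, depending only on $U$, with the following property. For every local system $V$, of any rank $r\geq1$, every component of every $\Sigma^i_k(U,V)$ is a coset of $\mb(G/H)$ for some $H\in\mathcal H$. For given $V$ and $H$, at most $c\,r^{\dim H}$ such cosets appear.
\end{theorem}

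The theorem of \cite{bw1} has been extended to constructible coefficients \cite{sc,bw2} and to a class of singular varieties \cite{ek}; see \cite{bw3} for the K\"ahler case. These results are qualitative. More is known in special situations. For $i=1$, the positive-dimensional components come from pencils \cite{ar}, and for hyperplane arrangements Li and Liu \cite{ll} bound the number of parallel ones. When $A=0$, unitary characters can be studied through the polytopes of a log resolution \cite{bu,li}. The closest quantitative work known to us is that of Bah and Shuddhodan \cite{bs}. Using \cite{sffk}, they control the exceptional characters in generic vanishing for $\ell$-adic perverse sheaves on a torus.

We deduce Theorem \ref{main} from a bound for arbitrary constructible complexes on $G$, Theorem \ref{bezout}. Call a subvariety of $\mb(G)$ \emph{linear} if it is a coset of some $\mb(G/H)$ with $H$ connected. We rely on the following known results.

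\begin{theorem}\label{known}
Let $G$ be a complex semi-abelian variety. All complexes are bounded and algebraically constructible, with coefficients in $\cc$.
\begin{enumerate}
\item \cite{bw2,lmw} For a complex $K$ on $G$, the set of $\rho$ with $H^i_c(G,K\otimes L_\rho)\neq0$ is a finite union of linear subvarieties.
\item \cite{k1,lmw} If $K$ is perverse and $i\neq0$, this set is not all of $\mb(G)$.
\item \cite[\S5]{lmw} Every simple perverse sheaf on $G$ has the form $L_\tau^{-1}\otimes p^*Q[\dim H]$, where $p:G\to G/H$ is the quotient by a connected, possibly trivial, subgroup and $Q$ is perverse with Euler characteristic $\chi(Q)>0$.
\item \cite{mo} The direct image of a simple perverse sheaf under a projective morphism of varieties is a direct sum of shifted simple perverse sheaves.
\end{enumerate}
\end{theorem}

In Section 2 we detect the components of the jump loci among the simple constituents of convolution powers. In Section 3 we count these constituents with Chern classes. Section 4 contains the examples, and the appendix proves a lemma from commutative algebra.

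Several ideas come from earlier work. Convolution powers were used to prove generic vanishing by Kr\"amer and Weissauer \cite{kw}. The link between their characteristic classes and the Pontryagin product on abelian varieties is due to Kr\"amer \cite{k2,k3}. The construction with two hyperplanes in Section 2 is Beilinson's \cite{be}. Lemmas \ref{amp} and \ref{local} are variants of arguments in \cite{sc,lmw}.

\section{Jump loci and convolution powers}

Let $G$ be any semi-abelian variety, embedded in $\pp^N$ as in the introduction. All functors are derived. For a complex $K$ on $G$, let $\sM(K)$ be its compactly supported cohomology twisted by the universal rank one local system. This is a perfect complex on $\mb(G)=\spec\cc[\pi_1(G)]$, with derived fiber $R\Gamma_c(G,K\otimes L_\rho)$ at $\rho$. The convolution $K*K'$ is the $!$-direct image of $K\boxtimes K'$ under the group law. By the K\"unneth formula, $\sM(K*K')=\sM(K)\otimes\sM(K')$.

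Put $h^i(K,\rho)=\dim H^i_c(G,K\otimes L_\rho)$. For an irreducible closed set $Z$, let $h^i(K,Z)$ be the general value of this function on $Z$, and let $\sM(K)_Z$ be the localization at the generic point of $Z$. Define the closed sets
$$\Sigma^i_k(K)=\{\rho\mid h^i(K,\rho)\geq k\},\qquad \Sigma(K)=\bigcup_i\Sigma^i_1(K),\qquad N(K)=\bigcup_{i\neq0}\Sigma^i_1(K).$$
We call $K$ \emph{free} if $N(K)$ is empty, \emph{free at $Z$} if $Z\not\subset N(K)$, and \emph{nonnegative} if $\Sigma^i_1(K)$ is empty for all $i<0$.

A \emph{constituent} of $K$ is a Jordan--H\"older factor of one of the perverse cohomology sheaves $\ph^l(K)$. We say that $Z$ \emph{occurs in} $K$ if $Z=\Sigma(S)$ for a constituent $S$ of $K$. Let $\langle K\rangle$ be the smallest triangulated subcategory that contains $K$ and is closed under direct summands. Every constituent of an object of $\langle K\rangle$ is a constituent of $K$.

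For a linear subvariety $Z$, let $d(Z)=\dim H_Z$, and let $d_a(Z)$ be the dimension of the abelian quotient of $H_Z$. The codimension of $Z$ is $d(Z)+d_a(Z)$.

Now fix a complex $K$ whose support has dimension at most $n$, where $n\geq1$, and put $P=\bigoplus_l\ph^l(K)$. Take hyperplanes $D_1,\dots,D_{n+2}$ in $\pp^N$, and write $D_I=\bigcap_{i\in I}D_i$. Call $I$ \emph{admissible} if $|I|\leq n$ and $I\subset\{1,\dots,|I|+1\}$. For such $I$, let $u<v$ be the two elements of $\{1,\dots,|I|+2\}\setminus I$, and let $j_v$ be the inclusion of $\pp^N\setminus D_v$. Define
\begin{equation}\label{cells}
\sK_I=\cc_{D_I\setminus D_u}\otimes j_{v*}\cc\,[-|I|],\qquad \sK=\bigoplus_{I\text{ admissible}}\sK_I,\qquad C=P\otimes\sK|_G .
\end{equation}
This section is devoted to the next statement.

\begin{theorem}\label{step}
Let $p:G\to G'$ be the quotient by a connected subgroup, and let $\tau\in\mb(G)$. Put $K'=p_!(K\otimes L_\tau)$ and $C'=p_!(C\otimes L_\tau)$. If the hyperplanes are general, then $C$ and $C'$ are free, and there is a finite set $\sW$ of proper linear subvarieties of $\mb(G')$ such that:
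\begin{enumerate}
\item each function $h^i(K',\cdot)$ is constant outside the union of the $W\in\sW$;
\item each $W\in\sW$ occurs in the convolution power $C'^{*d(W)}$.
\end{enumerate}
\end{theorem}

In the three lemmas below, $G$, $K$, $P$ and $C$ are arbitrary. We begin with a simple perverse sheaf $S=L_\tau^{-1}\otimes p^*Q[d]$ as in Theorem \ref{known}(3). Let $Z=\tau\cdot\mb(G/H)$, so that $d=d(Z)$, and let $d_a=d_a(Z)$. If $\rho\notin Z$, then $p_!(S\otimes L_\rho)=0$. Since $p$ is a topologically trivial bundle, for $\psi\in\mb(G/H)$ we have
$$H^\bullet_c(G,S\otimes L_{\tau\psi})\cong H^{\bullet+d}_c(H,\cc)\otimes H^\bullet_c(G/H,Q\otimes L_\psi).$$
By Theorem \ref{known}(2), it follows that $\Sigma(S)=Z$, and that $h^i(S,Z)\neq0$ exactly for $-d_a\leq i\leq d$. So $\sM(S)_Z$ is a free complex of length $d+d_a$, with cohomology of finite length, over a regular local ring of dimension $d+d_a$. By the acyclicity lemma,
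\begin{equation}\label{simple}
\sM(S)_Z\text{ is a nonzero module of finite length placed in degree }d(Z).
\end{equation}

\begin{lemma}\label{amp}
Let $P$ be perverse and $Z$ linear. Write $d=d(Z)$ and $d_a=d_a(Z)$.
\begin{enumerate}
\item $h^i(P,Z)=0$ unless $-d_a\leq i\leq d$.
\item If $h^i(P,Z)\neq0$ for some $i$ with $|i|\geq d$, then $Z$ occurs in $P$.
\item $\Sigma(P)$ is the union of the subvarieties occurring in $P$. If $Z$ is a component of $\Sigma(P)$, then $h^{-d_a}(P,Z)$ and $h^d(P,Z)$ are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\in Z$, let $F=P\otimes L_\tau$, and let $p:G\to G/H_Z$. Generic vanishing on $G/H_Z$ gives $h^i(P,Z)=\chi(\ph^i(p_!F))$. The map $p$ has fibers of dimension $d$, and it is an affine map followed by a proper map with fibers of dimension $d_a$. Hence $p_!$ has perverse amplitude in $[-d_a,d]$ by \cite[4.1.2, 4.2.4]{bbd}. This proves (1).

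For (2) we may assume that $P$ is simple. Let $Q=\ph^i(p_!F)$, so that $\chi(Q)>0$. If $i=d$, then $p^*Q[d]$ is a quotient of $F$. If $i=-d$, then $d_a=d$, the map $p$ is proper, and $p^*Q[d]$ is a subobject of $F$. Both statements are in \cite[4.2.6]{bbd}. In either case $F\cong p^*Q[d]$, so $\Sigma(P)=Z$.

For (3), $\Sigma(P)$ is clearly contained in the union. Let $Z$ be maximal among the subvarieties occurring in $P$. For a constituent $S$, the complex $\sM(S)_Z$ is zero or as in \eqref{simple}. So $\sM(P)_Z$ is a nonzero module of finite length in degree $d$. Such a module has nonzero $\mathrm{Tor}_0$ and $\mathrm{Tor}_{d+d_a}$ with the residue field.
\end{proof}

\begin{lemma}\label{local}
Let $P$ be perverse, $K$ a complex, and $Z$ linear. If $h^i(K,Z)=0$ for all $i<0$, then $Z\not\subset\Sigma(\ph^l(P*K))$ for all $l<0$. The same holds with $i>0$ and $l>0$.

In particular, nonnegative complexes lie in ${}^p\!D^{\geq0}$, free complexes are perverse, and convolution with a free complex is $t$-exact.
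\end{lemma}

\begin{proof}
Suppose that the least $l$ with $Z\subset\Sigma(\ph^l(P*K))$ is negative. Let $W\supset Z$ be a component of this set. The lower perverse cohomology sheaves contribute nothing at a general point of $W$. By Lemma \ref{amp}(1), the higher ones contribute only in degrees greater than $l-d_a(W)$. So Lemma \ref{amp}(3) gives $h^{l-d_a(W)}(P*K,W)\neq0$. But $h^i(K,W)=0$ for $i<0$ by semicontinuity, and $h^i(P,W)=0$ for $i<-d_a(W)$. This contradicts the K\"unneth formula. The other case is the same, using the largest $l$ and the degree $l+d(W)$.

For the last assertions, apply this to all points $Z$. By Lemma \ref{amp}(3), a perverse sheaf with empty $\Sigma$ is zero. The skyscraper sheaf at the origin is the unit for convolution.
\end{proof}

\begin{lemma}\label{power}
Let $Q$ be perverse, let $Z$ be a component of $N(Q)$, and let $d=d(Z)$.
\begin{enumerate}
\item $Z$ occurs in $Q^{*d}$.
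\item If $Q$ is a subobject of a free perverse sheaf $C$, and $C/Q$ is nonnegative, then $Z$ occurs in $C^{*d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{known}, $Z$ is linear and $d\geq1$. Every $Q^{*m}$ is free at every linear $W\supsetneq Z$. So Lemmas \ref{local} and \ref{amp}(3) show that
\begin{equation}\label{side}
\text{if $S$ is a constituent of $\ph^l(Q^{*m})$, $l\neq0$, and $Z\subset\Sigma(S)$, then $\Sigma(S)=Z$.}
\end{equation}

(1) By the K\"unneth formula, $h^i(Q^{*d},Z)\neq0$ for some $i$ with $|i|\geq d$. If $Z$ occurs in no $\ph^l(Q^{*d})$ with $l\neq0$, then \eqref{side} gives $h^i(\ph^0(Q^{*d}),Z)\neq0$. Now apply Lemma \ref{amp}(2).

(2) Since $C$ and $C/Q$ are nonnegative, so is $Q$. Hence the top nonzero cohomology of $\sM(Q)_Z$ lies in a degree between $1$ and $d$. Its cohomology in positive degrees has finite length, because $Z$ is a component of $N(Q)$. By Lemma \ref{gap}, there is $m\leq d$ with $H^d(\sM(Q^{*m})_Z)\neq0$.

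The complex $Q^{*m}$ lies in ${}^p\!D^{\geq0}$. By \eqref{side} and \eqref{simple}, its perverse cohomology sheaves of positive degree contribute to $\sM(Q^{*m})_Z$ only in degrees greater than $d$. So $P_0=\ph^0(Q^{*m})$ satisfies $H^d(\sM(P_0)_Z)\neq0$. Hence $h^d(P_0,Z)\neq0$, and $Z$ occurs in $P_0$ by Lemma \ref{amp}(2).

The cone of $Q^{*m}\to C^{*m}$ is an iterated extension of the nonnegative complexes $Q^{*j}*(C/Q)*C^{*(m-1-j)}$. It therefore lies in ${}^p\!D^{\geq0}$, and $P_0$ injects into $C^{*m}$. Thus $C^{*m}$ has a constituent $S$ with $\Sigma(S)=Z$. By $t$-exactness, $S*C^{*(d-m)}$ is a subquotient of $C^{*d}$. As $\sM(C)$ is a nonzero vector bundle, $\Sigma(S*C^{*(d-m)})=Z$. We conclude by Lemma \ref{amp}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Let $\iota:G\to\pp^N\times G'$ be the graph of $p$, and let $q$ be the projection to $G'$. Since $\bar G\setminus G$ is a Cartier divisor, $\iota$ is an affine immersion. So $F=\iota_!(P\otimes L_\tau)$ is perverse. We use the same letters for $D_i$ and $\sK$ and for their pullbacks to $\pp^N\times G'$.

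Choose the hyperplanes so that all their intersections are transverse to a Whitney stratification adapted to $F$. Require the same for a Whitney stratification of $\pp^N$ adapted to $G$ and to the extension of $P$ by zero.

\begin{claim}
For every subquotient $F'$ of $F$, the complex $q_!(F'\otimes\sK)$ is perverse and nonnegative, and $q_!F'\in\langle q_!(F'\otimes\sK)\rangle$.
\end{claim}

\begin{proof}[Proof of Claim]
By transversality, $F'\otimes\cc_{D_I}[-|I|]$ is perverse and
$$F'\otimes\sK_I\cong j_{v*}j_v^*\big(F'\otimes\cc_{D_I\setminus D_u}\big)[-|I|].$$
So $F'\otimes\sK_I$ is perverse. It is a $!$-extension from the complement of $D_u$, and also a $*$-extension from the complement of $D_v$. Both complements are affine over $G'$, and $q$ is proper. By Artin vanishing, $q_!(F'\otimes\sK_I)$ is perverse.

Let $A'$ be the abelian quotient of $G'$. The support of $F'$ lies in $\bar G\times_{A'}G'$, which is affine over $\bar G$. The complement of $D_u$ in this variety is therefore affine. Artin vanishing for compact supports shows that $q_!(F'\otimes\sK_I)$ is nonnegative.

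Finally, the cohomology sheaves of $j_{v*}\cc$ are $\cc$ and $\cc_{D_v}$. So $\cc_{D_I}$ lies in the triangulated category generated by $\sK_I$ and the sheaves $\cc_{D_J}$ with $I\subsetneq J\subset I\cup\{u,v\}$. Each such $J$ is admissible or has $|J|>n$. In the latter case $D_J$ misses the support of $F'$. Descending induction on $|I|$ gives $F'\in\langle F'\otimes\sK\rangle$.
\end{proof}

The projection formula gives $q_!(F\otimes\sK)=C'$. The first paragraph of the proof of the Claim also applies with $G'$ a point and $\tau$ arbitrary, and then it says that $C$ is free. Hence $C'$ is free as well.

Take a Jordan--H\"older filtration $(F_j)$ of $F$, and put $Q_j=q_!(F_j\otimes\sK)$. By the Claim, the $Q_j$ filter $C'$ by perverse subobjects, and the quotients $C'/Q_j$ and $B_j=Q_j/Q_{j-1}$ are nonnegative. By Theorem \ref{known}(4), each $q_!(F_j/F_{j-1})$ is a sum of shifted simple perverse sheaves. Let $\sS$ be the finite set of these simple sheaves. Let $\sW$ be the set of irreducible components of
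$$\bigcup_jN(Q_j)\;\cup\;\bigcup_{S\in\sS}N(S).$$
They are proper and linear by Theorem \ref{known}.

Every constituent of $K'$ belongs to $\sS$. So each $\ph^l(K')$ is free at every point outside this union, and there $h^l(K',\cdot)=\chi(\ph^l(K'))$. This proves (1).

Let $W\in\sW$ and $d=d(W)$. If $W\subset N(Q_j)$ for some $j$, then $W$ is a component of $N(Q_j)$, and (2) follows from Lemma \ref{power}(2).

Otherwise all $Q_j$ are free at $W$. Then $h^i(B_j,W)=0$ for $i>0$, so all $B_j$ are free at $W$. Also, $W$ is a component of $N(S)$ for some $S\in\sS$, so it occurs in $S^{*d}$ by Lemma \ref{power}(1). By the Claim, $S\in\langle B_{j_0}\rangle$ for some $j_0$. Hence $S^{*d}\in\langle B_{j_0}^{*d}\rangle$, and $W$ occurs in $B_{j_0}^{*d}$.

Let $\nu$ be the additive function on the Grothendieck group which is $1$ on simple perverse sheaves with $\Sigma=W$, and $0$ on the other simple perverse sheaves. Each $B_{j_1}*\dots*B_{j_d}$ is free at $W$. By Lemma \ref{local}, $W$ can occur only in its $\ph^0$, so $\nu$ is nonnegative on it. Therefore
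$$\nu(C'^{*d})=\sum_{j_1,\dots,j_d}\nu(B_{j_1}*\dots*B_{j_d})\geq\nu(B_{j_0}^{*d})>0.\qedhere$$
\end{proof}

\section{Polar degrees}

We continue with an arbitrary semi-abelian variety $G\subset\bar G\subset\pp^N$. For a perverse sheaf $P$, put $e_j(P)=(-1)^j\chi(G_j,P)$. For a complex $K$, put $e(K)=\sum_{j,l}e_j(\ph^l(K))$.

\begin{theorem}\label{bezout}
Let $K$ be a complex on $G$ whose support has dimension at most $n$, where $n\geq1$. Every component of every $\Sigma^i_k(K)$ is linear. For $d\geq1$, the set $\sZ_d$ of all such components $Z$ with $d(Z)=d$ satisfies
$$\sum_{Z\in\sZ_d}\deg H_Z\leq d!\,\big(22\,n\,e(K)\big)^d.$$
\end{theorem}

Extend the stalkwise Euler characteristic of $K$ by zero to $\bar G$. Let $\gamma_j(K)\in H_{2j}(\bar G)$ be $(-1)^j$ times the $j$-dimensional part of its Chern--Schwartz--MacPherson class. With $\mathcal L$ the hyperplane bundle, put
$$\mu_j(K)=\mathcal L^j\cdot\gamma_j(K),\qquad f_K(x)=\sum_j\mu_j(K)\frac{x^j}{j!}.$$
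These are additive in $K$, and do not change when $K$ is twisted by a rank one local system.

Invariant forms trivialize the logarithmic cotangent bundle of $\bar G$, with fiber $\mathfrak g^*$, the dual of the Lie algebra. By \cite[Theorem 1.1 and \S2]{mrww}, the closure of the characteristic cycle $\CC(K)$ in $\bar G\times\pp(\mathfrak g^*\oplus\cc)$ has class $\sum_j\gamma_j(K)\times[\pp^{\dim G-j}]$. So $\gamma_j(K)$ is the class of the closure of the push-forward to $G$ of
\begin{equation}\label{polar}
\CC(K)\cap(G\times\Pi),\qquad \Pi\subset\mathfrak g^*\text{ a general affine subspace of dimension }j.
\end{equation}
For $j=0$ this is the formula of \cite{fk} for $\chi(K)$. If $K$ is perverse, $\CC(K)$ is effective. Then $\gamma_j(K)$ is represented by an effective cycle with no component in the boundary.

We also need to decompose $\mathcal L$. Let $\pi:\bar G\to A$ be the projection. Since $\mathrm{Pic}(A)\to\mathrm{Pic}(G)$ is surjective, $\mathcal L=\mathcal O(E)\otimes\pi^*\mathcal L_A$ with $E$ supported on the boundary. The restriction of $E$ to $\bar T$ is ample. So the piecewise linear function $\lambda$ on the fan, whose values on the primitive ray generators are the coefficients of $E$, satisfies $\lambda(v+w)\leq\lambda(v)+\lambda(w)$.

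Line bundles in $\mathrm{Pic}^0(A)$ are unitary flat. Hence $\pi$ has local trivializations whose transition functions are locally constant, with values in the compact torus of $T$. An invariant metric of positive curvature on $\mathcal O(E)|_{\bar T}$ therefore glues, and $E$ is represented by a semipositive form $\omega_E$. This form vanishes on the section of $\pi$ given by a fixed point of $\bar T$, so $\mathcal L_A$ is ample. Let $\omega_A$ be the translation invariant K\"ahler form in its class.

\begin{lemma}\label{deg}
Let $P,P_1,\dots,P_s$ be perverse sheaves.
\begin{enumerate}
\item $0\leq\mu_j(P)\leq e_j(P)$.
\item If $P$ is simple and $Z=\Sigma(P)$, then $\mu_{d(Z)}(P)\geq\deg H_Z$. Moreover, some component of $\CC(P)$ projects onto a dense subset of $\mathrm{Lie}(H_Z)^\perp\subset\mathfrak g^*$.
\item If $H$ is a connected subgroup of dimension $d$, then $f_{\cc_H[d]}(x)=(\deg H)\,x^d/d!$.
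\item $f_{P_1*\dots*P_s}\leq f_{P_1}\cdots f_{P_s}$, coefficient by coefficient.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\mu_j$ are nonnegative by \eqref{polar}. Passing to a general hyperplane section multiplies the Chern--Schwartz--MacPherson class in $\pp^N$ by $\mathcal L/(1+\mathcal L)$ \cite[Proposition 2.6]{al}. Hence $e_0=\mu_0$, and $e_j=\sum_{l\geq j}\binom{l-1}{j-1}\mu_l$ for $j\geq1$.

(2) Write $P=L_\tau^{-1}\otimes p^*Q[d]$ with $\chi(Q)>0$. Then $\CC(P)$ is the pullback of $\CC(Q)$, and lies in $G\times\mathrm{Lie}(H_Z)^\perp$. A general $\Pi$ of dimension $d$ meets $\mathrm{Lie}(H_Z)^\perp$ transversally in one general point. The fiber of $\CC(Q)$ over this point has degree $\chi(Q)$. So \eqref{polar} consists of $\chi(Q)$ translates of $H_Z$, counted with multiplicity. They all have the same degree, since $G$ acts on $\bar G$. Both assertions follow.

(3) Apply \eqref{polar} to $\CC(\cc_H[d])=H\times\mathrm{Lie}(H)^\perp$.

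(4) Choose a smooth projective toric compactification of $T^s$ that maps to $\bar T^s$, and to $\bar T$ by multiplication. It gives a compactification $X$ of $G^s$ with morphisms $\beta:X\to\bar G^s$ and $\sigma:X\to\bar G$, where $\sigma$ extends the group law. Let $\Gamma=\gamma_j(P_1\boxtimes\dots\boxtimes P_s)$, computed on $X$. It is effective, with no component in the boundary. By functoriality and the product formula \cite{kwi},
$$\sigma_*\Gamma=\gamma_j(P_1*\dots*P_s),\qquad \beta_*\Gamma=\sum_{j_1+\dots+j_s=j}\gamma_{j_1}(P_1)\times\dots\times\gamma_{j_s}(P_s).$$

Let $\sigma_A:\bar G^s\to A$ be the sum of the projections to $A$. The class $M=\sum_i\mathrm{pr}_i^*E+\sigma_A^*\mathcal L_A$ is represented by the semipositive form $\Omega=\sum_i\mathrm{pr}_i^*\omega_E+\sigma_A^*\omega_A$. The difference $\beta^*M-\sigma^*\mathcal L$ is a boundary divisor. Its coefficient on the ray generated by $(v_1,\dots,v_s)$ is $\sum\lambda(v_i)-\lambda(\sum v_i)\geq0$. Since $\beta^*M$ and $\sigma^*\mathcal L$ are nef, we get
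$$\mu_j(P_1*\dots*P_s)=(\sigma^*\mathcal L)^j\cdot\Gamma\leq M^j\cdot\beta_*\Gamma.$$

On the tangent space of each factor, $\Omega$ restricts to $\omega_E+\pi^*\omega_A$, which represents $\mathcal L$. By Fischer's inequality, the determinant of a positive semidefinite Hermitian matrix is at most the product of the determinants of its diagonal blocks. So for subvarieties $X_i\subset\bar G$ of dimensions $j_i$ with sum $j$,
$$\int_{X_1\times\dots\times X_s}\frac{\Omega^j}{j!}\leq\prod_i\frac{\deg X_i}{j_i!}.$$
Summing over the components of the effective cycles $\gamma_{j_i}(P_i)$ proves (4).
\end{proof}

\begin{lemma}\label{cdeg}
For general hyperplanes, the perverse sheaf $C$ of \eqref{cells} has $f_C(1)\leq 11\,n\,e(K)$.
\end{lemma}

\begin{proof}
Write $e_j=e_j(P)$. These numbers are nonnegative, vanish for $j>n$, and have sum $e(K)$. If $|I|=k$, the stalkwise Euler characteristic of $\sK_I$ is $(-1)^k$ times the indicator function of $D_I\setminus(D_u\cup D_v)$. Hence
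$$e_j(P\otimes\sK_I)=e_{j+k}+2e_{j+k+1}+e_{j+k+2}.$$
There are $k+1$ admissible sets of size $k\leq n$. So $e_j(C)=e_j+\sum_{l\geq1}4l\,e_{j+l}\leq4n\,e(K)$. By Lemma \ref{deg}(1), $f_C(1)\leq 4n\,e(K)\sum_j1/j!\leq11\,n\,e(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bezout}]
Let $Z=\tau\cdot\mb(G/H)$ be linear, and let $d=\dim H$. Apply Theorem \ref{step} to $p:G\to G/H$ and $\tau$. We call the subvarieties $\tau W\subsetneq Z$, for $W\in\sW$, the \emph{children} of $Z$. The functions $h^i(K,\cdot)$ are constant on $Z$ outside its children.

Fix $s\geq1$. Since $C'$ is free, the complex
$$p^*(C'^{*s})[d]\cong\cc_H[d]*(C\otimes L_\tau)^{*s}$$
is perverse. The isomorphism here is base change. The functor $p^*[d]$ is exact and preserves simple objects. So for every child $Z'$ with $d(Z')=d+s$, the subvariety $\tau^{-1}Z'$ occurs in this perverse sheaf. Different children give different constituents. Lemmas \ref{deg} and \ref{cdeg} now give
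\begin{equation}\label{rec}
\sum_{\substack{Z'\text{ child of }Z\\ d(Z')=d+s}}\frac{\deg H_{Z'}}{(d+s)!}\;\leq\;\frac{\deg H_Z}{d!}\,f_C(1)^s\;\leq\;\frac{\deg H_Z}{d!}\,\big(11\,n\,e(K)\big)^s.
\end{equation}

Start with $\mb(G)$, whose group is trivial and has degree $1$, and take children repeatedly. This produces a finite tree of linear subvarieties. Let $Z_0$ be a component of $\Sigma^i_k(K)$, and let $Z$ be a minimal member of the tree containing it. Then $Z_0$ has a point outside the children of $Z$. So $h^i(K,\cdot)\geq k$ on a dense open subset of $Z$, and $Z_0=Z$.

An integer $d\geq1$ is an ordered sum of positive integers in $2^{d-1}$ ways. Iterating \eqref{rec}, the sum of $\deg H_Z/d!$ over the members of the tree with $d(Z)=d$ is at most $2^{d-1}(11\,n\,e(K))^d$.
\end{proof}

For Theorem \ref{uniform} we use a consequence of Verdier's generic triviality theorem \cite{ve}. Given a morphism $f$ and a stratification of its source, there is a Whitney stratification of its target such that $f_!$ sends all complexes constructible for the first to complexes constructible for the second.

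\begin{prop}\label{finite}
Fix a Whitney stratification of $G$. As $K$ runs over the complexes constructible for it, and $Z$ over the components of the loci $\Sigma^i_k(K)$, only finitely many groups $H_Z$ appear.
\end{prop}

\begin{proof}
We use induction on $\dim G$. Outside $\bigcup_lN(\ph^l(K))$, the functions $h^i(K,\cdot)$ take their generic values. So any component $Z\neq\mb(G)$ lies in a component $W$ of $N(Q)$, where $Q=\ph^l(K)$ for some $l$.

By Lemma \ref{power}(1), $W=\Sigma(S)$ for a constituent $S$ of $Q^{*d}$, with $1\leq d\leq\dim G$. All such $S$ are constructible for one Whitney stratification, independent of $K$. By Lemma \ref{deg}(2), $\mathrm{Lie}(H_W)^\perp$ is the closure of the image in $\mathfrak g^*$ of the conormal variety of one of its strata. So there are finitely many possibilities for $H_W$.

Let $p:G\to G/H_W$ and $\tau\in W$. Then $\tau^{-1}Z$ is a component of $\Sigma^i_k(p_!(K\otimes L_\tau))$. This complex is constructible for a stratification that depends only on $H_W$ and the given stratification. So the induction hypothesis applies.
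\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{uniform}]
Let $V$ be a local system on $U$, and let $K=a_!V^\vee$. By Poincar\'e duality, $\Sigma^i_k(U,V)$ is the image of $\Sigma^{2n-i}_k(K)$ under inversion.

The complex $K$ is constructible for a stratification independent of $V$. So we can choose the general sections $G_j$ independently of $V$, transverse to the strata and with $U_j$ smooth. Restriction to $G_j$ commutes with perverse cohomology up to the shift by $j$. Generic vanishing, semicontinuity and Poincar\'e duality then give
$$\sum_le_j(\ph^l(K))=\sum_ih^i(K\otimes\cc_{G_j},\mb(G))\leq\sum_i\dim H^i_c(U_j,V^\vee)=\sum_i\dim H^i(U_j,V).$$
Thus $e(K)\leq\delta(V)$. Each $U_j$ has the homotopy type of a finite CW-complex, so $\delta(V)$ is at most a constant times the rank of $V$. Theorem \ref{uniform} now follows from Theorem \ref{bezout} and Proposition \ref{finite}. Taking $V=L_\rho$ gives the first inequality of Theorem \ref{main}.

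Let $Z\in\sZ_d$ be a component of $\Sigma^i_k(U)$, and put $M=\mb(G/H_Z)$. By \cite{bw1}, $Z$ has finite order $m$ in $\mb(U)/M$, and $t$ divides $m$. Since $M$ is divisible, $Z=\tau M$ with $\tau$ of order $m$. Field automorphisms of $\cc$ preserve $\Sigma^i_k(U)$ and $M$. So the cosets $\tau^uM$, for $u\in(\zz/m)^\times$, are distinct components. Those with $u\equiv1\bmod t$ lie in $\rho\cdot\mb(G)$. Hence $\varphi(m)/\varphi(t)\leq|\sZ_d|$, which gives the second inequality.
\end{proof}

\section{Complements of curves}

Let $G$ and $H$ be as in Theorem \ref{sharp}, and let $g=\dim G$. Let $Y$ be a smooth connected affine curve, and let $f:Y\to H$ be a morphism such that $\Phi=\pi_1(H)/f_*\pi_1(Y)$ is finite. Use $f$ and a closed embedding of $Y$ in $\aaa^3$ to embed $Y$ in $G\times\aaa^3$. Put
$$U=(G\times\aaa^3)\setminus Y.$$
The projection $U\to G$ is an isomorphism on fundamental groups, so it is the Albanese map.

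Since $Y$ has codimension $g+2$, the Gysin sequence gives $H^{2g+3}(U,L_\rho)\cong H^0(Y,f^*L_\rho)$. So $\Sigma^{2g+3}_1(U)$ consists of $|\Phi|$ cosets of $\mb(G/H)$, one for each character of $\Phi$. The order of a torsion point on a coset is a multiple of the order of the corresponding character.

Write $b$ for the total Betti number. The Gysin sequences of the sections $U_j$ give
$$\delta(\cc)\leq\sum_jb(G_j)+b(Y)+\deg f.$$
Here $\deg f$ is the degree of $\mathcal L$ on the smooth completion $\bar Y$. In the notation of Section 3,
\begin{equation}\label{curve}
\deg f=\sum_{y\in\bar Y\setminus Y}\lambda(v_y)+\deg\big(\mathcal L_A|_{\bar Y}\big),
\end{equation}
where $v_y\in\pi_1(T)$ is the image of a small loop around $y$.

\begin{proof}[Proof of Theorem \ref{sharp}]
It is enough to find maps $f$ with $b(Y)$ bounded, $|\Phi|\to\infty$ and $(\deg f)^d=O(|\Phi|)$. Theorem \ref{main} then forces $\delta(\cc)\to\infty$.

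The group $H$ is the extension of an abelian variety $B$ by $(\cc^*)^s$ defined by line bundles $N_1,\dots,N_s\in\mathrm{Pic}^0(B)$. For $k\geq1$, choose $k$-th roots $N_i'\in\mathrm{Pic}^0(B)$ of the $N_i$, and let $H'$ be the extension they define. There is an isogeny $H'\to H$ which is the identity on $B$ and the $k$-th power on the torus. Composing it with multiplication by $k$ gives an isogeny $\theta:H'\to H$. It acts by $k$ on $B$ and by $k^2$ on the torus, so it has degree $k^{2d}$.

Fix a smooth connected projective curve $\bar Y\to B$ which is surjective on $H_1$, and a point $y_0\in\bar Y$. Fix rational functions $w_1,\dots,w_s$ on $\bar Y$ with linearly independent divisors. By Riemann--Roch, $N_i'|_{\bar Y}$ has a nonzero rational section $\sigma_i$ whose only possible pole is at $y_0$, of order at most the genus. For some $l\in\{0,\dots,s\}$, the divisors of the sections $\sigma_iw_i^l$ are linearly independent. Indeed, a suitable minor of their coefficient matrix is a polynomial of degree $s$ in $l$.

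Let $Y$ be the complement of these divisors and of $y_0$. The sections define a morphism $Y\to H'$ whose image on $\pi_1$ has finite index. The number of their zeros and poles, with multiplicity, is bounded independently of $k$. Let $f$ be the composition with $\theta$. Then $b(Y)$ is bounded, $|\Phi|\geq k^{2d}$, and $\deg f=O(k^2)$ by \eqref{curve}. This proves the first assertion.

For the second, fix $f_0:Y\to H$ surjective on $\pi_1$. Let $f=(\alpha+J)\circ f_0$, where $J$ is the nilpotent Jordan block of size $d$ and $\alpha$ is a scalar. If $H=(\cc^*)^d$, take for $\alpha$ a prime number $\ell$. If $H=(\cc/\zz[\sqrt{-1}])^d$, take a Gaussian integer of prime norm $\ell\equiv1\bmod4$. In both cases $\Phi\cong\zz/\ell^d$, and $\deg f=O(\ell)$ by \eqref{curve}. On the coset given by a faithful character of $\Phi$, the order $m$ of any torsion point satisfies $\varphi(m)\geq\varphi(\ell^d)\geq\ell^d/2$.
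\end{proof}

\begin{rmk}
The exponent in Theorem \ref{uniform} is also attained. Let $G=(\cc^*)^g$, and remove from $G\times\aaa^3$ disjoint copies of the $g$ coordinate subgroups. If $V$ is a sum of $r$ general rank one local systems, then $\Sigma^{2g+3}_g(U,V)$ consists of $r^g$ points.

We have not determined the best exponent of $r$ for each individual $U$, nor the best exponent for the orders for each $H$. We do not claim that the constant $d!\,(22n)^d$ is optimal.
\end{rmk}

\section{Appendix}

The next lemma was used in the proof of Lemma \ref{power}. Its proof is the classical reduction to the diagonal.

\begin{lemma}\label{gap}
Let $R$ be a regular local $\cc$-algebra of dimension $c$. Let $E$ be a perfect complex over $R$ such that $H^i(E)$ has finite length for $i>0$. Let $b$ be the largest degree with $H^b(E)\neq0$, and suppose that $1\leq b\leq d\leq c$. Then $H^d(E^{\otimes m})\neq0$ for $m=\lceil d/b\rceil$.
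\end{lemma}

\begin{proof}
We may assume that $m\geq2$, and, after completing, that $R=\kappa[[x_1,\dots,x_c]]$ for a field $\kappa$. The complex $E'=E^{\otimes(m-1)}$ has top cohomology in degree $b'=(m-1)b$, and $b\leq b'<d\leq b+b'$. Away from the closed point, $E$ and $E'$ have cohomology only in degrees at most $0$.

Let $E_0$ be the completed external tensor product of $E'$ and $E$, a perfect complex over $\kappa[[x,y]]$. Then $H^{b+b'}(E_0)\neq0$. At a nonmaximal prime, one of the two factors lies in degrees at most $0$. So $H^i(E_0)$ has finite length for $i>b'$.

Let $E_j$ be the cone of multiplication by $x_j-y_j$ on $E_{j-1}$, so that $E_c\cong E^{\otimes m}$. There are exact sequences
$$H^i(E_{j-1})\xrightarrow{x_j-y_j}H^i(E_{j-1})\to H^i(E_j)\to H^{i+1}(E_{j-1})\xrightarrow{x_j-y_j}H^{i+1}(E_{j-1}).$$
For $i>b'$, all these modules have finite length, by induction on $j$. On a nonzero module of finite length, $x_j-y_j$ is neither injective nor surjective. So for $i>b'$, the module $H^i(E_j)$ is nonzero whenever $H^i(E_{j-1})$ or $H^{i+1}(E_{j-1})$ is. Since $d>b'$ and $0\leq b+b'-d\leq c$, we obtain $H^d(E_c)\neq0$.
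\end{proof}

\end{document}
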